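\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{A short proof of the Falconer--Mattila theorem on subsets of hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\hd}{\dim_{\rm H}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
\noindent Falconer and Mattila showed that a union of positive-measure subsets of the hyperplanes in an $s$-dimensional family in $\R^n$ has Hausdorff dimension $\min\{s+n-1,n\}$, and has positive Lebesgue measure when $s>1$. We give a short proof. The statement about measure comes from one Gaussian integral. The statement about dimension follows by applying it in $\R^{n+1}$ to the product of the family with a Cantor set.
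\end{abstract}

\section{Introduction}

Besicovitch's constructions show that a plane set of zero area can contain a one-dimensional family of lines, even one in which every direction occurs. This raises the question of how small a union of lines or hyperplanes can be, and whether it becomes smaller when only a part of each is kept. Oberlin \cite{Ob1} treated unions of whole hyperplanes, and Keleti \cite{Kel} proved that shortening lines in the plane to segments never lowers the Hausdorff dimension of their union. The main theorem of Falconer and Mattila \cite[Theorem 3.2]{FM} says that a subset of positive measure of each hyperplane is enough, both for the dimension of the union and for the positivity of its measure.

Their proof rests on the two parts of a strong version of Marstrand's projection theorem, one for dimension and one for measure. It also uses the existence of subsets of finite Hausdorff measure, an inequality for the dimensions of sections and, after a change of coordinates, Marstrand's line intersection theorem. H\'era, Keleti and M\'ath\'e \cite{HKM} later obtained the dimension formula in much greater generality, by pigeonholing over scales and estimating the overlaps of neighbourhoods of planes. Their theorem does not include the statement about measure.

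Our observation is that the lower bound for the dimension needs no estimate of its own. Add a variable $z$, and replace each hyperplane $y=a\cdot x+b$ by the hyperplanes $y=cz+a\cdot x+b$, with $c$ in a Cantor set of dimension $d$. The dimension of the family goes up by $d$, and that of the union by at most $d+1$. Once the new family has dimension greater than $1$, the new union has positive measure in $\R^{n+1}$, so the old union has dimension at least $n-d$. Thus only the statement about measure has to be proved, and this takes a few lines. The tools are Frostman's lemma, the theorems of Fubini and Plancherel, and the formula for the dimension of a product with a Cantor set. No theorem on projections or sections is assumed.

Several ingredients are borrowed. Section 2 is Kaufman's Fourier argument for projections \cite{Kau}, with the Gaussian averaging familiar from the theory of local times \cite{Ber}, followed by the use of duality and Fubini's theorem from \cite{FM}; see also \cite{Ob2}. The easy upper bound is obtained as in \cite[Lemma 2.4]{HKM}. Testing a set against an auxiliary set of complementary dimension is an old idea in probability, see for example \cite{Tay}, but we have not found the reduction above in the literature.

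The proof is complete at the end of Section 3. In Section 4 we note that the same two steps also give the strong Marstrand theorem of \cite{FM}.

\section{Unions of positive measure}

Throughout, $n\geq2$ and $\cL^k$ is $k$-dimensional Lebesgue outer measure. For a finite Borel measure $\mu$ we put
$$\widehat\mu(\xi)=\int e^{-i\xi\cdot p}\,d\mu(p),\qquad I_t(\mu)=\iint\frac{d\mu(p)\,d\mu(q)}{|p-q|^t}.$$
We recall two standard facts. By Frostman's lemma, a Borel set of dimension greater than $t>0$ carries a Borel probability measure with $\mu(B(x,r))=O(r^t)$ uniformly in $x$, and this bound gives $I_{t'}(\mu)<\infty$ for $0<t'<t$, see \cite[Chapter 8]{Mat1}. By Plancherel's theorem, a finite measure with square integrable Fourier transform is absolutely continuous, see \cite[Chapter 3]{Mat2}.

For $p=(a,b)\in\R^{n-1}\times\R$ and $u\in\R^{n-1}$ let
$$\pi_u(p)=a\cdot u+b=(u,1)\cdot p .$$
The hyperplane with parameter $p$ is $L(p)=\{(u,\pi_u(p)):u\in\R^{n-1}\}$, and $L(E)$ is the union of the $L(p)$ with $p\in E$. For $M\subset\R^n$, the set $L(p)\cap M$ is the graph of an affine function over
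$$S(p,M)=\{u\in\R^{n-1}:(u,\pi_u(p))\in M\},$$
so it has positive $\cL^{n-1}$ measure exactly when $S(p,M)$ does.

\begin{theo}\label{measure}
Suppose that $E\subset\R^n$ is a Borel set with $\hd E>1$, and that $M\subset\R^n$ is any set with $\cL^{n-1}(S(p,M))>0$ for every $p\in E$. Then $\cL^n(M)>0$.
\end{theo}

\begin{proof}
Take a probability measure $\mu$ on $E$ with $I_1(\mu)<\infty$. Let $g$ be the standard Gaussian measure on $\R^n$, so that $\int e^{-iv\cdot w}\,dg(v)=e^{-|w|^2/2}$. Since $|\widehat\mu(tv)|^2=\iint e^{-itv\cdot(p-q)}\,d\mu(p)\,d\mu(q)$, we have
\begin{equation}\label{gauss}
\int_\R\int|\widehat\mu(tv)|^2\,dg(v)\,dt
=\int_\R\iint e^{-t^2|p-q|^2/2}\,d\mu(p)\,d\mu(q)\,dt
=\sqrt{2\pi}\,I_1(\mu).
\end{equation}
Hence $t\mapsto\widehat\mu(tv)$ is in $L^2(\R)$ for almost all $v\in\R^n$. This property is unchanged when $v$ is multiplied by a non-zero scalar, so it holds with $v=(u,1)$ for almost all $u\in\R^{n-1}$. But $t\mapsto\widehat\mu(t(u,1))$ is the Fourier transform of the image measure $\pi_u\mu$. Thus $\pi_u\mu$ is absolutely continuous for almost all $u$.

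Suppose that $\cL^n(M)=0$. Enlarging $M$, we may take it to be a Borel null set. Almost all of the sections $M_u=\{y:(u,y)\in M\}$ have length zero, and $\pi_u(p)\in M_u$ means the same as $u\in S(p,M)$. So by Fubini's theorem
$$0=\int(\pi_u\mu)(M_u)\,du=\int\cL^{n-1}(S(p,M))\,d\mu(p)>0,$$
a contradiction.
\end{proof}

\section{Dimensions of unions}

For $0<d\leq1$ let $C_d$ be the set obtained from $[0,1]$ by repeatedly replacing each interval by its two end subintervals of relative length $2^{-1/d}$. This is a Cantor set if $d<1$, and $C_1=[0,1]$. We need the following case of the product formulae, see \cite[Section 7.1]{Fal}.

\begin{lem}\label{product}
For every non-empty $X\subset\R^k$ we have $\hd(X\times C_d)\leq\hd X+d$, with equality if $X$ is a Borel set. In particular, $\hd(X\times\R)\leq\hd X+1$.
\end{lem}

Indeed, $C_d$ is covered by $O(r^{-d})$ intervals of length $r$, for each $0<r\leq1$. So every ball of radius $r$ in a cover of $X$ gives $O(r^{-d})$ sets of diameter $O(r)$ in a cover of $X\times C_d$, which proves the inequality. For the reverse, the natural measure on $C_d$ gives mass $O(r^d)$ to $r$-balls. Its product with a Frostman measure of exponent $t$ on $X$ (a point mass if $t=0$) gives mass $O(r^{t+d})$ to $r$-balls, whence $\hd(X\times C_d)\geq t+d$.

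We can now prove the theorem of Falconer and Mattila.

\begin{theo}\label{main}
Suppose that $E$ and $A$ are Borel subsets of $\R^n$, that $E\neq\emptyset$, and that $\cL^{n-1}(L(p)\cap A)>0$ for every $p\in E$. Then
$$\hd\big(L(E)\cap A\big)=\hd L(E)=\min\{\hd E+n-1,\,n\},$$
and $\cL^n(L(E)\cap A)>0$ whenever $\hd E>1$.
\end{theo}

\begin{proof}
Write $s=\hd E$ and $M=L(E)\cap A$. For $p\in E$, the set $S(p,M)=S(p,A)$ is a Borel set of positive measure.

The set $L(E)$ is the image of $E\times\R^{n-1}$ under the locally Lipschitz map $(p,u)\mapsto(u,\pi_u(p))$. Such maps do not increase dimension, so Lemma \ref{product} gives
$$\hd M\leq\hd L(E)\leq\min\{s+n-1,\,n\}.$$
If $s>1$, then $\cL^n(M)>0$ by Theorem \ref{measure}, and all the assertions follow. If $s=0$, then $\hd M\geq n-1$ because $M$ contains a subset of positive measure of a hyperplane.

Now let $0<s\leq1$. Choose $d$ with $1-s<d<1$ and put
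$$M^*=\{(z,x,y+cz):(x,y)\in M,\ c\in C_d,\ z\in\R\}\subset\R^{n+1}.$$
For $c\in C_d$ and $p=(a,b)\in E$, the hyperplane in $\R^{n+1}$ with parameter $(c,p)$ consists of the points $(z,x,cz+a\cdot x+b)$. Such a point lies in $M^*$ whenever $x\in S(p,M)$. Hence
$$S\big((c,p),M^*\big)\supset\R\times S(p,M),$$
and the set on the right has positive $\cL^n$ measure. Since $\hd(C_d\times E)=d+s>1$, Theorem \ref{measure}, applied in $\R^{n+1}$, shows that $\cL^{n+1}(M^*)>0$. On the other hand, $M^*$ is a locally Lipschitz image of $M\times C_d\times\R$. By Lemma \ref{product},
$$n+1=\hd M^*\leq\hd M+d+1.$$
Letting $d$ decrease to $1-s$ gives $\hd M\geq s+n-1$.
\end{proof}

The set $L(E)\cap A$ is analytic, so its outer measure is its Lebesgue measure. With outer measures the theorem in fact holds for arbitrary $A$ and non-empty $E$. The upper bound used no measurability. For the rest, take a Borel set $A'\supset L(E)\cap A$ of the same dimension and outer measure. The set $E'=\{p:\cL^{n-1}(S(p,A'))>0\}$ contains $E$ and is Borel by Fubini's theorem, so we may apply Theorem \ref{main} to $E'$ and $A'$. For the dimension formula this extension is already in \cite{HKM}.

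\section{Projections of subsets}

The strong Marstrand theorem \cite[Theorem 2.1]{FM} was not needed above, but its dimension part also follows from its measure part. Let $\gamma_{n,m}$ be the rotation invariant probability measure on the $m$-dimensional subspaces $V$ of $\R^n$, and let $\proj_V$ be the orthogonal projection onto $V$.

\begin{theo}\label{strong}
Suppose that $1\leq m<n$, $s>0$, and $E\subset\R^n$ is $\cH^s$-measurable with $0<\cH^s(E)<\infty$. Then $\gamma_{n,m}$-almost every $V$ has the following property: for every $\cH^s$-measurable $F\subset E$ with $\cH^s(F)>0$, we have $\hd\proj_VF=\min\{s,m\}$, and also $\cL^m(\proj_VF)>0$ if $s>m$.
\end{theo}

\begin{proof}
Only the lower bounds need proof. Let $T$ be an $m\times n$ matrix with independent standard Gaussian entries, and again write $g$ for its law. Almost surely $T$ has rank $m$, and is then the projection onto its row space $V$ followed by an isomorphism $V\to\R^m$. By rotation invariance $V$ has law $\gamma_{n,m}$. So it is enough to prove the assertions for the sets $T(F)$, for almost all $T$. The calculation \eqref{gauss} now reads
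$$\int_{\R^m}\int|\widehat{T\mu}(\xi)|^2\,dg(T)\,d\xi
=\int_{\R^m}\iint e^{-|\xi|^2|p-q|^2/2}\,d\mu(p)\,d\mu(q)\,d\xi=(2\pi)^{m/2}I_m(\mu).$$
Thus a finite measure with finite $m$-energy, on any Euclidean space, has an absolutely continuous image under almost every linear map to $\R^m$.

As in \cite{FM}, we use the fact that $\limsup_{r\to0}r^{-s}\cH^s(E\cap B(x,r))<\infty$ at $\cH^s$-almost all $x\in E$, see \cite[Theorem 6.2]{Mat1}. It shows that the sets
$$E_j=\{x\in E:\cH^s(E\cap B(x,r))\leq jr^s\text{ for all }r>0\},\qquad j=1,2,\dots,$$
cover almost all of $E$. We may therefore fix $j$, let $\mu$ be the restriction of $\cH^s$ to $E_j$, and consider only sets with $\mu(F)>0$. Note that $\mu(B(x,r))\leq j(2r)^s$ for all $x$ and $r$.

If $s>m$, then $I_m(\mu)<\infty$, and for almost all $T$ the absolute continuity of $T\mu$ gives $\cL^m(T(F))>0$ for all these $F$.

If $s\leq m$, take $d$ with $m-s<md<m$ and let $\eta$ be the natural measure on $K=(C_d)^m$. Then $\mu\times\eta$ gives mass $O(r^{s+md})$ to $r$-balls, so it has finite $m$-energy. By Fubini's theorem, for almost every $T$ there is an $m\times m$ matrix $T'$ such that the image of $\mu\times\eta$ under $(p,c)\mapsto Tp+T'c$ is absolutely continuous. For every $F$ with $\mu(F)>0$ the set $T(F)+T'(K)$ then has positive measure. It is a Lipschitz image of $T(F)\times K$, so $m\leq\hd T(F)+md$ by Lemma \ref{product}. Letting $md$ decrease to $m-s$ along a sequence finishes the proof.
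\end{proof}

The assumption of codimension one in Theorem \ref{main} enters just after \eqref{gauss}: the multiples of the maps $\pi_u$ account for almost all linear functionals on the parameter space. For planes of higher codimension the corresponding linear maps form a null set, about which a Gaussian average says nothing. Results for such planes can be found in \cite{Gan,HKM,Ob2}.

\end{document}
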